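\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Topological tail of valence quark transverse momenta\\
and parton correlations to all orders in the chiral field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the partonic structure of the large--$N_c$ nucleon at large intrinsic transverse momentum in the chiral quark--soliton model, without assuming that the chiral field is weak or slowly varying: (a) The valence (quark minus antiquark) distribution has a power tail. Integrated over $x$ it equals $2N_cBM^4/(\pi p_T^6)$, where $M$ is the dynamical quark mass and $B$ the winding number of the field. (b) The known approximation to the sea quark distribution, bilinear in the field, is exact up to terms of order $p_T^{-6}$. (c) An antiquark with large $p_T$ is accompanied by one correlated quark, with a deficit of at most $M^2/p_T^2$ asymptotically. Besides sigma-- and pi--like pairs, the wave function contains a rho--like component.
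\end{abstract}

How chiral symmetry breaking shows itself in the motion of partons is a basic question of nonperturbative QCD. The interactions responsible have a range $\rho\sim0.3$ fm, well below the nucleon size $R\sim1$ fm. There is thus a region of transverse momenta in which constituent quarks are pointlike but are still governed by the chiral field. Schweitzer, Strikman and Weiss \cite{SSW1,SSW2} studied this region in the chiral quark--soliton model \cite{DPP}, following a numerical observation by Wakamatsu \cite{Waka}. They found a $1/p_T^2$ tail for sea quarks, caused by correlated pairs with sigma and pion quantum numbers, and a roughly Gaussian shape for valence quarks.

The sea quark results rest on a gradient expansion and on lowest--order pair creation, although the soliton field is neither slowly varying nor weak. Recent calculations include the full Dirac sea numerically, for generalized transverse momentum distributions \cite{MU} and for collinear densities \cite{SLK}. To our knowledge the large--$p_T$ behavior has not been derived beyond the original approximations, and no power law is known for valence quarks. Here we solve this problem for the mean field, with three results:
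\begin{itemize}
\item[(a)] The valence distribution $f_1^{\rm val}=f_1^{u+d}-f_1^{\bar u+\bar d}$ has a $p_T^{-6}$ tail that obeys the sum rule
\begin{equation}
\int_0^\infty dx\,f_1^{\rm val}(x,p_T)=\frac{2N_cM^4}{\pi p_T^6}\,B+O(p_T^{-8}).
\label{sumrule}
\end{equation}
The coefficient is independent of the size and profile of the soliton. The $x$ dependence is given in Eq.~(\ref{valtail}).
\item[(b)] Both the $p_T^{-2}$ and the $p_T^{-4}$ terms of the sea quark distribution are exactly bilinear in the chiral field, Eq.~(\ref{sea}).
\item[(c)] The pair amplitude is given through order $p_T^{-2}$ by Eq.~(\ref{pair}), which includes a rho--like channel. The mean number of quarks correlated with an antiquark obeys the profile--independent bound (\ref{w}).
\end{itemize}

\medskip
\textit{Chiral quark--soliton model.}
In the nucleon rest frame the quarks move with the Hamiltonian
\begin{equation}
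H=\bm\alpha\cdot\hat{\bm p}+M\Phi,\qquad
\Phi=\Gamma_A\phi_A(\bm r),\qquad
\Gamma_0=\gamma^0,\quad\Gamma_a=i\gamma^0\gamma_5\tau_a .
\end{equation}
Here $\phi=(\cos P,\bm r\sin P/r)$ is the hedgehog field with profile $P(r)$, and $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$. The seven $8\times8$ matrices $\alpha_i,\Gamma_A$ anticommute and square to one, and
$\alpha_1\alpha_2\alpha_3\Gamma_0\Gamma_1\Gamma_2\Gamma_3=-i$.
In particular $\Phi^2=1$, and
\begin{equation}
H^2=\hat{\bm p}^2+M^2+W,\qquad W=-iM\alpha_i\Gamma_A\partial_i\phi_A .
\end{equation}
The winding number is
\begin{equation}
B=\frac1{12\pi^2}\int d^3r\,\epsilon_{ijl}\epsilon_{ABCD}\,
\phi_A\partial_i\phi_B\partial_j\phi_C\partial_l\phi_D
=\frac2\pi\int_0^\infty dr\,P'\sin^2P ,
\end{equation}
with $\epsilon_{0123}=1$. The nucleon has $P(0)=-\pi$, $P(\infty)=0$ and $B=1$.

We write $\int_q=\int d^3q/(2\pi)^3$ and $\phi=\int_q\tilde\phi(\bm q)e^{i\bm q\cdot\bm r}$. Our only assumption on the profile is that $\delta\phi=\phi-(1,\bm0)$ satisfies
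\begin{equation}
|\delta\tilde\phi(\bm q)|\le C_m|\bm q|^{-1}(1+|\bm q|/M)^{-m}\quad\text{for all }m .
\label{assume}
\end{equation}
This expresses smoothness and allows the $1/r^2$ pion tail of the chiral limit. It makes $\tilde W$ bounded and rapidly decreasing. All levels below an energy $\mu$ are filled with $N_c$ quarks, where $|\mu|<M$ and $\pm\mu$ are not eigenvalues of $H$. For the nucleon, $\mu$ lies just above the bound--state level.

\medskip
\textit{Infinite--momentum limit.}
The parton densities are the momentum densities of a fast--moving soliton \cite{SSW2,DPPPW}. If its velocity along the 3--axis is $v$, the planes of equal time are $t+vr_3=\text{const}$ in rest frame coordinates. With this time variable the Dirac Hamiltonian becomes
\[
h_v=S_v^{-1}HS_v^{-1},\qquad S_v=(1+v\alpha_3)^{1/2}.
\]
By current conservation $h_v$ is unitarily equivalent to $H$. The projector on the filled levels is $\theta(-A_v)$, where $A_v=(h_v-\mu)^{-1}=S_v(H-\mu S_v^2)^{-1}S_v$.

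Let $\Lambda_\pm=(1\pm\alpha_3)/2$ and $\hat k=\hat p_3$. For $v\to1$, $A_v$ converges in norm to the bounded self--adjoint operator
\begin{equation}
A=2\Lambda_+(H-2\mu\Lambda_+)^{-1}\Lambda_+ .
\end{equation}
The inverse exists because $H-2\mu\Lambda_+=e^{i\mu r_3}(H-\mu)e^{-i\mu r_3}$. On the ``good'' components, $\chi=\Lambda_+\chi$, the operator $A$ has no zero mode. Indeed, if $A\chi=0$, then $\psi=(H-2\mu\Lambda_+)^{-1}\chi$ has $\Lambda_+\psi=0$. Applying $\Lambda_-$ to $(H-2\mu\Lambda_+)\psi=\chi$ then gives $\hat k\psi=0$, so $\psi=0$.

On these components $\theta(-A_v)$ therefore converges strongly to $\mathcal P=\theta(-A)$. For each color the nucleon is the Slater determinant with density matrix $\mathcal P$. This is a form of the coherent pair state of Petrov and Polyakov \cite{PP}.

The vacuum has $\mathcal P=\theta(-\hat k)$. We set $Q=\mathcal P-\theta(-\hat k)$ and $n(\bm p)=\tr\langle\bm p|Q|\bm p\rangle$, where $|\bm p\rangle=e^{i\bm p\cdot\bm r}$. For $\bm p=(\bm p_T,k)$ with $k=xM_N>0$,
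\begin{equation}
f_1^{u+d}=\mathcal N n(\bm p),\qquad
f_1^{\bar u+\bar d}=-\mathcal N n(-\bm p),\qquad
\mathcal N=\frac{N_cM_N}{(2\pi)^3}.
\end{equation}
As usual at large $N_c$, $x$ ranges from $0$ to $\infty$.

Now let $\omega=\mu+i\nu$. The operator $H-2\omega\Lambda_+$ is invertible because $1-i\nu A$ is, and
$2\Lambda_+(H-2\omega\Lambda_+)^{-1}\Lambda_+=A/(1-i\nu A)$.
The same argument, with $-\mu$ and $\Lambda_-$, shows that $H+2\omega\Lambda_-$ is invertible. The product of the two operators is
\begin{equation}
L=H^2-2\omega\hat k=G^{-1}+W,\qquad
G=(\hat{\bm p}^2+M^2-2\omega\hat k)^{-1}.
\end{equation}
The symmetric integral $\int d\nu\,A/(1-i\nu A)$ equals $\pi\,\mathrm{sign}A$. We obtain the exact representation
\begin{equation}
Q=-\int\frac{d\nu}{2\pi}\;2\Lambda_+H\,(L^{-1}-G)\,\Lambda_+ ,
\label{Q}
\end{equation}
where $\Lambda_+H\Lambda_+=\hat k\Lambda_+$ was used to identify the vacuum term. Integration over Euclidean frequency at fixed $k$ is also the basis of the numerical method of Ref.~\cite{SLK}.

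\medskip
\textit{Expansion at large transverse momentum.}
Iterating the resolvent identity gives
\begin{equation}
L^{-1}-G=\sum_{n=1}^NG(-WG)^n-GWL^{-1}(-WG)^N .
\label{born}
\end{equation}
The series need not converge. We show instead that it is asymptotic in $1/p_T$, for any strength of the field.

The $n$th term contributes $2\Lambda_+HX_n\Lambda_+$ to $Q$, where
\begin{equation}
\langle\bm p_n|X_n|\bm p_0\rangle=(-1)^{n+1}\int_{p_1\ldots p_{n-1}}
\tilde W(\bm p_n-\bm p_{n-1})\cdots\tilde W(\bm p_1-\bm p_0)\,J_n ,
\end{equation}
\begin{equation}
J_n=\int\frac{d\nu}{2\pi}\prod_{j=0}^nG(\bm p_j)
=\frac{(n-1)!}{2}\int d^na\;
\frac{\delta\big(\sum_ja_jk_j\big)}{\big[\sum_ja_j(\bm p_j^2+M^2)\big]^n}.
\label{J}
\end{equation}
The Feynman parameters satisfy $a_j\ge0$ and $\sum_ja_j=1$. We used
$\int\frac{d\nu}{2\pi}(D-2i\nu K)^{-n-1}=\delta(K)/(2nD^n)$ for $D>0$.
Note that $J_n$ is independent of $\mu$ and vanishes if all $k_j$ have the same sign.

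Let $s=\sum_j|\bm p_j-\bm p_{j-1}|$. Three elementary bounds control $J_n$:
\begin{itemize}
\item The bracket in Eq.~(\ref{J}) is at least $\bm p_0^2/[2(1+s^2/M^2)]$.
\item On the support of the delta function some $k_i$ has the sign opposite to $k_0$. Hence $|k_0|\le s$, and integration over $a_i$ gives $\int d^na\,\delta(\ldots)\le C/|k_0|$.
\item At fixed momentum transfers, $\int dk_0\int d^na\,\delta(\ldots)=1/n!$.
\end{itemize}
Since $\tilde W$ decreases rapidly, $X_n=O(p_T^{-2n})$, and $X_n$ can be expanded in $1/p_T$ under the integral. This holds for the diagonal elements of $X_n$ and $\Phi X_n$, both at fixed $k\ne0$ and after integration over $k$. It also holds for the norm of $X_n|\bm p\rangle$ at fixed $k\ne0$.

It remains to bound the last term of Eq.~(\ref{born}). From $\mathrm{Re}\,G^{-1}\ge c(\bm p^2+M^2)$ and $|\mathrm{Im}\,G^{-1}|=2|k\nu|$ we have
\[
|G(\bm p)|\le C(\bm p^2+M^2)^{-3/4}|k\nu|^{-1/4}.
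\]
The right side is square integrable in $\bm p$, so the Hilbert--Schmidt norm of $WG$ is at most $C|\nu|^{-1/4}$. Thus $L^{-1}=G(1+WG)^{-1}$ is uniformly bounded at large $|\nu|$, and by continuity for all $\nu$. The operator $HGW$ and the vector $\langle\bm p|HGW$ also have uniformly bounded norms, because $W$ and $\delta\phi$ are bounded and square integrable.

The norm of $(WG)^N|\bm p\rangle$ is at most $C(\bm p^2+M^2)^{-N}$, by the inequality in the first item above. It is also at most $C(1+|\nu|/M)^{-(N-1)/4}$. The geometric mean of these two bounds is integrable in $\nu$ for $N>9$. The remainder therefore contributes $O((\bm p^2+M^2)^{-N/2})$ to $n(\bm p)$ and to $Q|\bm p\rangle$, with $N$ as large as we wish.

As a first consequence, the expansion does not depend on $\mu$. The bound--state level thus falls faster than any power of $p_T$, and every power tail comes from the Dirac continuum.

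\medskip
\textit{Separation of valence and sea quarks.}
We must evaluate $n=\sum_j\tr\,(1+\alpha_3)\langle\bm p|HX_j|\bm p\rangle$. A product of the seven matrices has nonzero trace only if each occurs an even number of times, or each occurs an odd number of times. In both cases the total number of $\Gamma$'s is even. The surviving terms are
\begin{equation}
\begin{array}{c|cccc}
\text{term}&M\Phi X_1&\bm\alpha\cdot\bm p\,X_2&M\Phi X_3&\bm\alpha\cdot\bm p\,X_4\\ \hline
\text{order, at most}&p_T^{-2}&p_T^{-3}&p_T^{-6}&p_T^{-7}
\end{array}
\label{table}
\end{equation}
and all others are $O(p_T^{-10})$. Terms of odd order are odd under $\bm p_T\to-\bm p_T$, and they vanish by the axial symmetry of the hedgehog.

Write $n=n_\delta+n_\epsilon$ for the traces with $\alpha_3$ and with $1$. Each $HX_j$ contains an odd number of matrices. Hence $n_\delta$ consists of traces of the first kind and is even under $\phi\to\phi^G=(\phi_0,-\phi_a)$. Likewise $n_\epsilon$ consists of traces of the second kind and is odd.

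The $G$--parity transformation is $\gamma^2\tau_2$ times complex conjugation. It preserves $\alpha_i$ and $\Gamma_a$, and it reverses $\Gamma_0$ and $\hat{\bm p}$. It maps $H[\phi]$ to $-H[\phi^G]$, so that $n_\mu[\phi](\bm p)=-n_{-\mu}[\phi^G](-\bm p)$. To all orders in $1/p_T$, then, $n_\delta$ is odd in $\bm p$ and $n_\epsilon$ is even, and
\begin{equation}
f_1^{\bar u+\bar d}=\mathcal N(n_\delta-n_\epsilon),\qquad
f_1^{\rm val}=2\mathcal N n_\epsilon .
\end{equation}
A trace of the second kind needs all four $\Gamma_A$. The first two terms in (\ref{table}) therefore do not contribute to the valence distribution.

\medskip
\textit{Sea quark distribution.}
For a field momentum $\bm q$ with $q_3>k$, define
\begin{equation}
y=k/q_3,\qquad\bm\ell=\bm p_T-y\bm q_T,\qquad
\Delta=\bm\ell^2+M^2+y(1-y)\bm q^2 .
\end{equation}
Equation (\ref{J}) gives $J_1=1/(2q_3\Delta)$ for the momenta $(\bm p,\bm p-\bm q)$, and $J_2=(1-y)/(2q_3\Delta^2)$ for $(\bm p,\bm p-\bm q,\bm p)$. With $\tilde W(\bm q)=M(\bm\alpha\cdot\bm q)\tilde\Phi(\bm q)$, the integrands of the first two terms in (\ref{table}) are
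\[
4M^2|\tilde\phi|^2/\Delta
\qquad\text{and}\qquad
-4M^2y(1-y)\bm q^2|\tilde\phi|^2/\Delta^2 .
\]
Adding them,
\begin{equation}
f_1^{\bar u+\bar d}(x,p_T)=4\mathcal NM^2\int_q\theta(q_3-k)\,|\tilde\phi(\bm q)|^2\,
\frac{\bm\ell^2+M^2}{\Delta^2}+O(p_T^{-6}).
\label{sea}
\end{equation}
The integral is the bilinear approximation used in Refs.~\cite{SSW2,DPPPW}. What is new is the error term. Nonlinear effects change neither the leading tail nor its first power correction, however strong or steep the field.

\medskip
\textit{Valence quark distribution.}
In the term $M\Phi X_3$ we replace the bracket of Eq.~(\ref{J}) by $p_T^2$ and write $\delta(K)=\int\frac{d\lambda}{2\pi}e^{i\lambda K}$. The factors $e^{i\lambda a_j\hat k}$ translate the fields along the 3--axis. With $W_t=W(\bm r+t\lambda\bm e_3)$, this term contributes to $n$
\begin{equation}
\frac{M}{p_T^6}\int\frac{d\lambda}{2\pi}e^{i\lambda k}
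\int_{0<t_1<t_2<t_3<1}\!\!\!d^3t\int d^3r\;
\tr\big[(1+\alpha_3)\,\Phi\,W_{t_1}W_{t_2}W_{t_3}\big].
\label{quartic}
\end{equation}
The $\alpha_3$ part, together with the $-n_\epsilon$ below, gives the leading correction to Eq.~(\ref{sea}). For $n_\epsilon$ we use
$\tr[\Gamma_A\alpha_i\Gamma_B\alpha_j\Gamma_C\alpha_l\Gamma_D]=-8i\,\epsilon_{ijl}\epsilon_{ABCD}$.
The integrand is then symmetric in $t_1,t_2,t_3$, and the ordered integral is one sixth of the integral over the cube. We introduce the field averaged along a segment, and the associated winding integral:
\begin{align}
\phi^\lambda(\bm r)&=\int_0^1dt\,\phi(\bm r+t\lambda\bm e_3),\\
\mathcal B(\lambda)&=\frac1{12\pi^2}\int d^3r\,\epsilon_{ijl}\epsilon_{ABCD}\,
\phi_A\,\partial_i\phi^\lambda_B\,\partial_j\phi^\lambda_C\,\partial_l\phi^\lambda_D .
\end{align}
Then $n_\epsilon=16\pi^2M^4p_T^{-6}\int\frac{d\lambda}{2\pi}e^{i\lambda k}\mathcal B(\lambda)+O(p_T^{-8})$. Since $n_\epsilon$ is even, so is $\mathcal B$, and
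\begin{equation}
\begin{split}
f_1^{\rm val}(x,p_T)&=\frac{2N_cM^4}{\pi p_T^6}\,b(x)+O(p_T^{-8}),\\
b(x)&=\frac{2M_N}{\pi}\int_0^\infty d\lambda\,\cos(xM_N\lambda)\,\mathcal B(\lambda).
\end{split}
\label{valtail}
\end{equation}
The bounds on $J_n$ show that $b$ is integrable, with all moments finite, and that the expansion may be integrated over $x$. Fourier inversion gives $\int_0^\infty b\,dx=\mathcal B(0)=B$, which proves Eq.~(\ref{sumrule}).

The normalization can be checked for a slowly varying field, where the bracket in Eq.~(\ref{J}) is $p_T^2+M^2$. The right side of Eq.~(\ref{sumrule}) then becomes $2N_cBM^4/[\pi(p_T^2+M^2)^3]$. Its integral over $\bm p_T$ is $N_cB$, the induced charge of Goldstone and Wilczek \cite{GW}.

Equation (\ref{sumrule}) requires no such limit. It holds even for a small soliton, in which the level carries the entire baryon number and the continuum carries none. The valence distribution is therefore not Gaussian at large $p_T$. Asymptotically, a fraction $(M/p_0)^4$ of the nucleon's baryon number lies at $p_T>p_0$. The valence $\langle p_T^2\rangle$ is finite without a cutoff, while $\langle p_T^4\rangle$ diverges logarithmically.

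The same counting applies to $g_1^{u-d}$, which involves the extra matrix $\gamma_5\tau_3=-i\Gamma_0\Gamma_3$. This matrix is invariant under $G$--parity and adds one pion index. Since the helicity distribution continues to antiquarks without a minus sign, its valence part again consists of traces of the second kind. These need all three $\alpha_i$. The bilinear terms contain only one, because $\tilde W(\bm q)\tilde W(-\bm q)$ contains none. The polarized valence distribution is thus also $O(p_T^{-6})$, and the bilinear approximation to the polarized sea has an error $O(p_T^{-6})$.

\medskip
\textit{Parton short--range correlations.}
For an antiquark of momentum $\bm p$, let $\Psi(\bm q)=\langle\bm q-\bm p|Q|{-\bm p}\rangle$. This is a $4\times4$ matrix on the good components. Its meaning follows from Wick's theorem. For $q_3>k$, $N_c\tr\Psi^\dagger\Psi$ is the connected density of the antiquark and a quark of momentum $\bm q-\bm p$. For $q_3<k$ it is the Pauli deficit of other antiquarks.

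The identity $\mathcal P^2=\mathcal P$ implies $Q^2=-Q$ between states of negative $\hat k$. At every $p_T$, therefore,
\begin{equation}
f_1^{\bar u+\bar d}(x,p_T)=\mathcal N\int_q\tr\,\Psi^\dagger\Psi .
\label{norm}
\end{equation}
Let $w\le1$ be the share of this integral that comes from $q_3>k$. It is the mean number of additional quarks found together with the antiquark.

Up to $O(p_T^{-3})$ in norm, $Q|{-\bm p}\rangle$ equals $2\Lambda_+HX_1\Lambda_+|{-\bm p}\rangle$, with
\[
\langle\bm q-\bm p|X_1|{-\bm p}\rangle
=\theta(q_3-k)\,\frac{M(\bm\alpha\cdot\bm q)\tilde\Phi(\bm q)}{2q_3\Delta}.
\]
Only matrices commuting with $\alpha_3$ survive between the projectors. The kinetic and mass terms of $H$ then give, respectively,
\begin{equation}
\begin{split}
\Psi&=\Psi_1+\Psi_0+O(p_T^{-3}),\\
\Psi_1&=\theta(q_3-k)\,\frac{M(\bm\alpha\cdot\bm\ell)\,\tilde\Phi(\bm q)}{\Delta},\\
\Psi_0&=-\frac{M^2}{p_T^2}\int_{q'}\theta(q_3'-k)\,\tilde\Phi(\bm q-\bm q')\,\tilde\Phi(\bm q').
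\end{split}
\label{pair}
\end{equation}
In $\Psi_0$, the factor $\tilde\Phi(\bm q-\bm q')$ includes the vacuum term $(2\pi)^3\delta^3(\bm q-\bm q')\Gamma_0$.

The amplitude $\Psi_1$ has orbital angular momentum $L=1$ and treats the four $\Gamma_A$ alike. It describes the sigma-- and pi--like pairs of Refs.~\cite{SSW1,SSW2}. Their dominance and their chiral symmetry thus hold to all orders in the field.

The $L=0$ amplitude $\Psi_0$ is nonlinear. If primes denote the argument $\bm q'$, its spin--flavor structure is
\begin{equation}
\tilde\Phi\tilde\Phi'=\tilde\phi_A\tilde\phi_A'
+i\gamma_5\tau_a\big(\tilde\phi_0\tilde\phi_a'-\tilde\phi_a\tilde\phi_0'\big)
+i\epsilon_{abc}\,\tilde\phi_a\tilde\phi_b'\,\tau_c .
\end{equation}
The last term has the quantum numbers of the isovector vector current and describes rho--like pairs. It is absent in lowest--order pair creation, yet it has the same order in $1/p_T$ as the other $L=0$ components. It does not vanish. For a hedgehog with massive pions, $\tilde\phi_a=-iq_a\,g(|\bm q|)$, and at $k=q_3/2$ and small $\bm q$ the integral is proportional to $(\bm q\times\bm e_3)_c\int_{q'}\theta(q_3')\,q_3'\,g^2(|\bm q'|)$.

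Define $c(x)=\int_q\theta(q_3-k)|\tilde\phi|^2$, and consider any $x$ with $c(x)\ne0$. In position space, $\Psi_0$ is the unitary matrix $\Phi(\bm r)$ acting on a function linear in the field. Parseval's identity therefore gives
\begin{equation}
\int_q\tr\,\Psi_0^\dagger\Psi_0=4M^4c(x)/p_T^4 .
\end{equation}
The nonlinear terms cancel in this sum over channels, in agreement with Eq.~(\ref{sea}). By that equation, the full integral in Eq.~(\ref{norm}) is $4M^2c(x)/p_T^2+O(p_T^{-4})$. Since $\Psi_1$ vanishes for $q_3<k$, the Pauli deficit comes only from $\Psi_0$ and the remainder. Taking the ratio,
\begin{equation}
1-\frac{M^2}{p_T^2}-O(p_T^{-3})\;\le\;w\;\le\;1 .
\label{w}
\end{equation}
The function $c(x)$ fixes both the one--body tail and the number of small pairs, as Tan's contact does in a Fermi gas \cite{Tan}.

\medskip
\textit{Range of validity and experimental tests.}
These results concern the mean field with a pointlike quark--pion coupling. The constants in the error terms depend on the profile. Physically the results apply for $M,R^{-1}\ll p_T\ll\rho^{-1}$, a window that is narrow for realistic parameters. Beyond it, a momentum--dependent quark mass \cite{SLK} cuts off the tails. Meson fluctuations and gluon radiation are not included. They are expected to add a $1/p_T^2$ tail to the valence distribution, suppressed by $1/N_c$ or $\alpha_s$.

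Within these limits, the contrast between sea and valence quarks becomes a definite power law, $f_1^{\rm val}/f_1^{\bar u+\bar d}=O(p_T^{-4})$, with the valence coefficient fixed by topology. It bears on $\pi^+-\pi^-$ multiplicity differences in semi--inclusive scattering from isoscalar targets, and on the input distributions for TMD evolution. Equations (\ref{pair}) and (\ref{w}) specify the recoil partner to be sought in correlations between the current and target fragmentation regions. Quantitative predictions need a treatment of radiation and fragmentation, which we have not attempted.

\end{document}
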